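\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}[Lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\hs}{h^\sharp}
\newcommand{\uu}{\underline u}
\newcommand{\ou}{\overline u}
\newcommand{\uw}{\underline w}
\newcommand{\ow}{\overline w}

\title{Extinction and persistence under an arbitrary climate scenario\\ and an arbitrary growth law: the large-scale limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether a species can follow a changing climate has mostly been studied either without Allee effect, or for a habitat translated at constant speed. We remove both restrictions when the climate varies slowly compared with the scales of reproduction and dispersal. We consider a reaction-diffusion equation in any dimension, whose growth rate depends in a general way on slow time and space variables, and periodically on a fast space variable. No structure is imposed on the density dependence, so that hostile, logistic, weak Allee, strong Allee and multistable zones may coexist, move and turn into one another. We prove that every strictly ordered family of scenarios has a single threshold between extinction and persistence. For all but countably many members of the family, the density and its logarithmic rate of decay converge as the ratio of scales tends to zero, and we identify their limits. When there is locally at most one positive stable state, the limit is described by one Hamilton--Jacobi inequality, which involves both the linearised growth rate and the nonlinear front speed.
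\end{abstract}

\section{Introduction}

We study the limit as $\e\to0$ of the problem
\begin{equation}\label{P}
\begin{cases}
\partial_tu^\e-\e\Delta u^\e=\dfrac1\e\,u^\e\,h\Big(t,x,\dfrac x\e,u^\e\Big),& t>0,\ x\in\R^N,\\[4pt]
u^\e(0,x)=u^\e_0(x),&x\in\R^N,
\end{cases}
\end{equation}
where $N\geq1$. We write $X=(t,x)$ and $\T^N=\R^N/\Z^N$, and we fix $M>0$. A \emph{rate} is a function $k(y,u)$ such that
\begin{equation}\label{rate}
k\in C^1(\T^N\times[0,M]),\qquad k(\cdot,M)<0 .
\end{equation}
We assume that $h(X):=h(t,x,\cdot,\cdot)$ is given by
\begin{equation}\label{hab}
h(X)=\begin{cases}h_+(X),&X\in\mathcal O,\\ h_-(X),&X\notin\mathcal O.\end{cases}
\end{equation}
Here $\mathcal O$ is an open subset of $[0,+\infty)\times\R^N$ whose boundary has measure zero, and $h_-(X)\leq h_+(X)$ are rates which are bounded in $C^1$ and continuous with respect to $X$ in the uniform norm. One may take $h_-=h_+$. Nothing beyond \eqref{rate} is assumed about the dependence on $u$.

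The unknown is a population density and $h$ is its per capita growth rate. The variables $(t,x)$ are measured on the scales of the climate, and $\e$ is the duration of a generation, as well as the dispersal distance, in these units. The dependence on $X$ describes the climate scenario: the favourable zone may be bounded or not, and may accelerate, shrink, split or move back. The dependence on $x/\e$ describes a fragmented landscape. An Allee effect occurs when $h$ increases with $u$ at low density. It is called weak or strong according to whether a rare population grows or declines. Already for $h=r(t,x)+u-u^2$, a decrease of $r$ leads from a weak Allee effect to a strong one and then to a hostile environment. A single climate gradient thus contains all three regimes.

Without Allee effect, that is under the KPP assumption, persistence in a shifting habitat is decided by the equation linearised at $0$, see \cite{BDNZ,BR}. The limit of \eqref{P} is then a Hamilton--Jacobi obstacle problem for $-\e\log u^\e$. This goes back to Freidlin \cite{F} and Evans and Souganidis \cite{ES}, and to Majda and Souganidis \cite{MS} for media with two scales. Applications to shifting habitats can be found in \cite{LY} and in the survey \cite{LWY}. For bistable equations, the limit is instead an interface moving at the local speed of travelling fronts \cite{G,BBS,BS}. Interface motions were also obtained without the KPP assumption by Alfaro and Giletti \cite{AG}, for periodic monostable equations, and by Lin and Zlato\v s \cite{LZ}, whose results include random ignition equations. In these two papers the medium has no slow variation. For periodic multistable equations, Giletti and Rossi \cite{GR} constructed planar terraces of fronts, and found that even the number of fronts may depend on the direction.

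Less is known about the combination of climate change and an Allee effect, which was explored numerically in \cite{RRBK}. For a bounded habitat on the line, Bouhours and Nadin \cite{BN} showed that persistence is possible at small speeds and impossible at large ones, and asked whether a single threshold separates the two cases. Our starting point is the work of Bouhours and Giletti \cite{BG}, extended in \cite{BG2}. For a monostable half line receding at constant speed, they proved that there are sharp thresholds with respect to the initial datum and to the speed. They also showed that two speeds matter: a large population can travel at the nonlinear front speed, whereas a small one can only be sure of the linear speed. We show here that at large scales, sharp thresholds exist for every growth law and every scenario, and that these two mechanisms determine the range. We know of no earlier convergence result for \eqref{P} which lets the type of the nonlinearity vary freely in space and time.

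We now specify the initial data. To a rate $k$ we associate the \emph{frozen equation}
\begin{equation}\label{frozen}
\partial_tv-\Delta v=v\,k(y,v),\qquad t>0,\ y\in\R^N,
\end{equation}
and its semiflow $S^k_t$ on measurable functions with values in $[0,M]$. By a \emph{state} of $k$ we mean a periodic stationary solution of \eqref{frozen}. The largest one, $K_k=\lim_{t\to+\infty}S^k_tM$, is the carrying capacity. It is either zero or positive. A \emph{scenario} is a pair $(h,G)$, where $G\subset\R^N$ is a nonempty bounded open set such that $K_{h(0,x)}>0$ for $x\in\overline G$. The population initially fills $G$, in the sense that
\begin{equation}\label{init}
K_{h(0,x)}(x/\e)\,\one_G(x)\leq u^\e_0(x)\leq M\one_{\overline G}(x).
\end{equation}
Problem \eqref{P} then has a unique bounded strong solution, and $0<u^\e\leq M$ for $t>0$. We set $w^\e=-\e\log u^\e$.

\subsubsection*{Notation}

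Inequalities between rates, or between periodic functions, are meant at every point. The constant $\Lambda$ bounds $|k|$ and $|\partial_u(uk)|$ for all the rates under consideration. We denote by $\hs$ the function obtained by replacing $\mathcal O$ with $\overline{\mathcal O}$ in \eqref{hab}. For any rate $k$, the conditions $k<h(X)$ and $k>\hs(X)$ are then open with respect to $X$.

A state is called \emph{stable} if it is not linearly unstable, that is, if the periodic principal eigenvalue of the linearised operator is nonpositive. A \emph{substate} of $k$ is an upper semicontinuous $a:\T^N\to[0,M]$ with $a\leq S^k_ta$ for all $t>0$. A \emph{superstate} is a lower semicontinuous function satisfying the opposite inequality.

For $p\in\R^N$, let $H_k(p)$ be the principal eigenvalue given by
\[
\Delta\phi_p-2p\cdot\nabla\phi_p+\big(|p|^2+k(y,0)\big)\phi_p=H_k(p)\phi_p\ \text{ on }\T^N,\qquad \phi_p>0,\quad\max\phi_p=1 .
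\]
It is classical that $H_k$ is convex and even in $p$ and nondecreasing in $k$, that $H_{k+\delta}=H_k+\delta$, and that $|H_k(p)-|p|^2|\leq\Lambda$. Its Legendre transform is $L_k(\nu)=\sup_p\,(p\cdot\nu-H_k(p))$. In particular $\min L_k=L_k(0)=-H_k(0)$. We also write $H(X,p)=H_{\hs(X)}(p)$.

Let $a$ be a substate and $b$ a state of $k$, with $a\not\leq b$. For $p\neq0$ we define
\begin{equation}\label{speed}
C_k(p;a,b)=\sup\Big\{\beta\in\R\ \Big|\ \liminf_{t\to+\infty}\ \inf_{p\cdot y\leq\beta t}\big(v(t,y)-a(y)\big)\geq0\Big\},\qquad v(t,\cdot)=S^k_t\max(a\one_{\{p\cdot y\leq0\}},b),
\end{equation}
and we set $C_k(0;a,b)=0$. This function is positively homogeneous in $p$. When $|p|=1$, it is the speed, possibly negative, at which $a$ invades $b$ in the direction $p$. Note that $C_k(p;a,0)$ is nondecreasing in $k$.

Finally, if $w(X_0)<+\infty$, then $D^-w(X_0)$ is the set of $(q,p)\in\R\times\R^N$ such that
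\[
w(X)\geq w(X_0)+q(t-t_0)+p\cdot(x-x_0)-o(|X-X_0|)\quad\text{ as }X\to X_0\text{ with }t<t_0 .
\]

\subsection{Main results}

We observe the population on a \emph{target} $F$, which is a nonempty closed subset of some strip $[T_1,T_2]\times\R^N$ with $T_1>0$. The main examples are a single point and the whole space at a given date.

\begin{Def}\label{def:main}
We say that
\begin{itemize}
\item \textbf{extinction} occurs on $F$ if there is $\kappa>0$ such that $\sup_Fu^\e\leq e^{-\kappa/\e}$ for all small $\e$;
\item \textbf{persistence} occurs on $F$ if some point of $F$ has a neighbourhood $V$ such that $\liminf_{\e\to0}\inf_Vu^\e>0$.
\end{itemize}
\end{Def}

We write $(\hat h,\hat G)\prec(h,G)$ if $\hat h^\sharp<h$ everywhere and the closure of $\hat G$ lies in $G$. A family $(h_\sigma,G_\sigma)$, indexed by an open interval and with a common constant $\Lambda$, is \emph{strictly ordered} if $(h_\sigma,G_\sigma)\prec(h_{\sigma'},G_{\sigma'})$ whenever $\sigma<\sigma'$. For instance, one may add $\sigma$ to the growth rate while enlarging $\mathcal O$ and $G$.

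\begin{Th}\label{th:sharp}
Let $F$ be a target.
\begin{enumerate}[$(i)$]
\item For every strictly ordered family, there is $\sigma^*\in[-\infty,+\infty]$ such that extinction occurs on $F$ for $\sigma<\sigma^*$, and persistence for $\sigma>\sigma^*$.
\item Let $(h_{\sigma,c},G_\sigma)$ be strictly ordered in $\sigma$ for each $c\geq0$. Assume that $h_{\sigma,c}$ is nonincreasing in $c$ and that the initial data do not depend on $c$. Then, for all but countably many $\sigma$, there is $c(\sigma)\in[0,+\infty]$ such that persistence occurs on $F$ for $c<c(\sigma)$, and extinction for $c>c(\sigma)$.
\end{enumerate}
\end{Th}

In $(ii)$, one should think of $c$ as the speed at which a climate gradient sweeps across a heterogeneous landscape. The theorem does not follow from the parabolic comparison principle, because solutions with different values of $\e$ are not ordered. The difficulty is to exclude a whole interval of parameters for which the outcome depends on the sequence $\e\to0$. We do so by identifying the limit.

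\begin{Def}\label{def:adm}
Let $w:[0,+\infty)\times\R^N\to[0,+\infty]$ be such that
\begin{equation}\label{A0}
\{w\leq m,\ t\leq m\}\text{ is compact for every }m,\qquad w(0,\cdot)=+\infty\text{ outside }\overline G.
\end{equation}
Let $U$ be upper semicontinuous on $(0,+\infty)\times\R^N\times\T^N$, and such that $U(X)=U(X,\cdot)$ is a substate of $\hs(X)$ which vanishes when $w(X)>0$. The pair $(w,U)$ is \textbf{admissible} if the following holds at every $X$ with $t>0$ and $w(X)<+\infty$.
\begin{enumerate}
\item[\rm(A1)] If $(q,p)\in D^-w(X)$ and $q+H(X,p)<0$, then $U(X)\not\equiv0$ and $q+C_k(p;U(X),0)\geq0$ for every rate $k>\hs(X)$.
\item[\rm(A2)] There are arbitrarily small $\delta>0$ for which $k=\hs(X)+\delta$ has the following property. If $b$ is a positive stable state of $k$ with $U(X)\not\leq b$, then $q+C_k(p;U(X),b)\geq0$ for all $(q,p)\in D^-\iota_b(X)$. Here $\iota_b(X')=+\infty$ if $U(X')\leq b$, and $\iota_b(X')=0$ otherwise.
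\end{enumerate}
We denote by $W$ the infimum of $w$, and by $\mathcal U$ the supremum of $U$, over all admissible pairs.
\end{Def}

Condition (A1) says that a rare population obeys the linearised equation, and that the edge of an established population may outrun it only up to the speed of a planar front. Condition (A2) bounds in the same way the speed of the interfaces between positive states. Neither condition involves $\e$. Our second theorem states that the population does as well as these two rules allow.

\begin{Th}\label{th:limit}
\begin{enumerate}[$(i)$]
\item If $(\hat h,\hat G)\prec(h,G)$, and $\hat W$ is associated with $(\hat h,\hat G)$, then for $t>0$,
\[
W\leq\liminf_{\e\to0}w^\e\leq\limsup_{\e\to0}w^\e\leq\hat W .
\]
\item In every strictly ordered family, the following holds for all but countably many $\sigma$. First,
\[
-\e\log u^\e_\sigma\to W_\sigma\quad\text{ locally uniformly in }(0,+\infty)\times\R^N .
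\]
Second, for almost every $X$, the function $\mathcal U_\sigma(X)$ is a state of $h_\sigma(X)$, it is positive if and only if $W_\sigma(X)=0$, and
\[
u^\e_\sigma(X)-\mathcal U_\sigma(X,x/\e)\to0 .
\]
\end{enumerate}
\end{Th}

By $(i)$, the convergence of $w^\e$ holds in particular at every $\sigma$ where $W_\sigma$ is continuous from the left. In most ecological models the unknown $U$ can be eliminated. Let
\[
C(X,p)=\lim_{\delta\downarrow0}C_{\hs(X)+\delta}\big(p;K_{\hs(X)},0\big)\ \text{ if }K_{\hs(X)}>0,\qquad C(X,p)=-\infty\ \text{ otherwise.}
\]

\begin{Th}\label{th:HJ}
Assume that, for each $X$, there are arbitrarily small $\delta>0$ such that $\hs(X)+\delta$ has at most one positive stable state. Then $W$ is the infimum of the functions $w\geq0$ which satisfy \eqref{A0} and, for $t>0$,
\begin{equation}\label{HJ}
\begin{cases}
\partial_tw+H(X,\nabla w)\geq0&\text{ where }0<w<+\infty,\\
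\partial_tw+\max\{H(X,\nabla w),\,C(X,\nabla w)\}\geq0&\text{ where }w=0,
\end{cases}
\end{equation}
with $(\partial_tw,\nabla w)$ standing for any element of $D^-w(X)$. Moreover, if $w^\e\to W$, then $\mathcal U=K_{\hs}\one_{\{W=0\}}$.
\end{Th}

The assumption holds when $h$ is decreasing in $u$. It also holds when $h$ is independent of $y$ and unimodal in $u$, by Sard's theorem and because nonconstant states are then linearly unstable. In the KPP case, $C\leq H$ and \eqref{HJ} reduces to the inequality of \cite{ES}. In a bistable zone, $H(X,0)<0$ and \eqref{HJ} bounds the normal velocity of $\{w=0\}$ by the front speed. That speed may be negative or zero, and $C$ need not be convex or continuous in $p$.

The theorem also applies to the two-patch nonlinearity of \cite{BG}, where $h_-=-1$ and $h_+=g(u)/u$ with $g\in C^2$ monostable, $g'(1)<0<g'(0)$ and $M>1$ close to $1$. The habitat $\mathcal O$ may now have any shape and any motion. In $\overline{\mathcal O}$ one finds $H=|p|^2+g'(0)$ and $C=c^*|p|$, where $c^*$ is the minimal speed of \cite{AW}. The two speeds $2\sqrt{g'(0)}$ and $c^*$ of \cite{BG} thus correspond to the two lines of \eqref{HJ}. In ecological terms, a species which has been overtaken by the climate loses the benefit of cooperation until its density has recovered.

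\begin{Rk}
Exceptional values cannot be excluded from Theorem~\ref{th:limit}, see Remark~\ref{rk:ex}. They play the same role as fattening in the theory of moving interfaces \cite{BSS}. Our results concern the limit $\e\to0$ over a finite climatic horizon. They complement, and do not contain, those of \cite{BG}, which concern $t\to+\infty$ at a fixed scale and also describe the threshold solution.
\end{Rk}

\noindent\textbf{\underline{Organisation of the paper}}
\medskip

Section~\ref{sec:frozen} deals with the frozen equation, for which we build travelling barriers above the speed \eqref{speed}. In Section~\ref{sec:bounds} we derive local upper and lower bounds on $u^\e$. Section~\ref{sec:comp} contains the central step, a comparison principle between admissible pairs and the lower limit of $u^\e$. The three theorems are proved in Section~\ref{sec:sharp}. Two linear estimates are left to Appendix~\ref{app}.

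\section{States and barriers for the frozen equation}\label{sec:frozen}

\subsection{Substates and superstates}

We shall often use the standard estimate
\begin{equation}\label{lip}
|S^k_tv_0-S^k_t\tilde v_0|\leq e^{\Lambda t}e^{t\Delta}|v_0-\tilde v_0| .
\end{equation}
It shows that $S^k_t$ is continuous for bounded pointwise convergence. It also shows that, if two data agree on a half space, then on bounded time intervals the solutions are uniformly close deep inside that half space.

\begin{Lemma}\label{lem:states}
Let $k<k'$ be two rates.
\begin{enumerate}[$(i)$]
\item A substate $a$ of $k$ is a substate of $k'$, and $a\leq K_k$. If $a\not\equiv0$, then $S^{k'}_ta>a$ for $t>0$, and $S^{k'}_ta$ increases strictly, and converges uniformly, to a stable state of $k'$.
\item If $b\not\equiv0$ is a superstate of $k'$, then $0<S^k_tb<b$ for $t>0$, and $S^k_tb$ decreases strictly to a stable state of $k$.
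\item $K_k$ is stable and $K_k<M$. If $K_k>0$, then $K_k<K_{k'}$.
\item If $H_k(0)>0$, there is $\kappa>0$ such that $S^k_tm\geq\min(\kappa,me^{H_k(0)t/2})\,\phi_0$ for every constant $m\in(0,M]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The inequalities in $(i)$--$(iii)$ follow from the strong maximum principle, and the convergence from monotonicity and parabolic estimates. Suppose that a state $e$ is linearly unstable, with principal eigenfunction $\psi>0$. For small $\eta>0$, the function $e+\eta\psi$ is then a subsolution and, if $e>0$, the function $e-\eta\psi$ is a supersolution. Hence $e$ is not the limit of a strictly monotone periodic solution, which proves the stability statements. In $(iv)$, the right-hand side is a subsolution when $\kappa$ is small.
\end{proof}

\subsection{Travelling barriers}

By definition, $a$ is not fully carried along at speeds larger than $C_k(p;a,b)$. We need a stronger statement, which holds at all large times and survives when the datum is slightly raised or given an exponential tail. Travelling fronts need not exist in our setting. We use instead the recursion of Weinberger \cite{W}, which was applied to multistable equations in \cite{GR}.

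\begin{Prop}\label{prop:barrier}
Let $k_0<k$ be rates and $\delta>0$. Let $a$ be a substate of $k_0$ and $b$ a state of $k$, with $a\not\leq b$. Let $p\in\R^N$ and $\beta>C_k(p;a,b)$. If $b=0$, assume also that $\beta>H_k(p)$.

Then there are continuous periodic functions $\alpha$ and $\pi$, with $a<\alpha$ and $a\not\leq\pi$, such that the following holds. For each $\eta>0$ there is $B>0$ such that, if $r\in\R$, $0\leq v_0\leq\alpha$ and
\begin{equation}\label{data}
v_0\leq b\ \text{ on }\{p\cdot y>r\}\quad(\text{case }b>0),\qquad v_0\leq e^{r-p\cdot y}\ \text{ on }\R^N\quad(\text{case }b=0),
\end{equation}
then
\[
S^{k-\delta}_tv_0\leq\pi+\eta\quad\text{ on }\{p\cdot y\geq r+\beta t+B\}.
\]
\end{Prop}

\begin{proof}
Write $S_t=S^k_t$ and let $\alpha=S_1a$. By Lemma~\ref{lem:states}, $a<\alpha<S_2a$.

\smallskip
\textit{Step 1: the recursion.} For $\theta\geq0$ and $r\in\R$, define
\[
z^r_0=\max(\alpha\one_{\{p\cdot y\leq r\}},b),\qquad z^r_{m+1}=\max\big(z^r_0,\ S_1z^{r-\beta}_m-\theta\big).
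\]
By induction, $z^r_m$ lies between $b$ and $K_k$, is nondecreasing in $m$ and in $r$, and satisfies
\begin{equation}\label{cov}
z_m^{r+p\cdot l}(y+l)=z^r_m(y)\quad\text{ for }l\in\Z^N.
\end{equation}
For fixed $m$, it depends continuously on $\theta$ in the uniform norm, by \eqref{lip}.

Take $\theta=0$, and set $z^r=\lim_mz^r_m$ and $\pi=\lim_{r\to-\infty}z^r$. Then $z^r=\max(z^r_0,S_1z^{r-\beta})$. The function $\pi$ is periodic by \eqref{cov}, and $\pi=\max(b,S_1\pi)=S_1\pi$. Since \eqref{frozen} is a gradient flow on $\T^N$, it follows that $\pi$ is a state. On $[0,1]^N$ and for very negative $r$, the function $z^r=S_1z^{r-\beta}$ is continuous, so it converges uniformly by Dini's theorem. Using \eqref{cov} again, we get
\begin{equation}\label{ahead}
z^r(y)-\pi(y)\to0\quad\text{ as }p\cdot y-r\to+\infty,\text{ uniformly.}
\end{equation}

\smallskip
\textit{Step 2: $a\not\leq\pi$.} If $p=0$, then $\beta>0$, so $z^r=b$ for $r<0$, and $\pi=b$. Now let $p\neq0$ and assume that $a\leq\pi$. Then $S_1z^r\geq\pi\geq S_2a>\alpha$ for all $r$. Let $r_0=\min_{[0,1]^N}p\cdot y$. By Dini's theorem, there is $m\geq1$ such that $S_1z_m^{r_0-\beta}>\alpha$ on $[0,1]^N$. This remains true for some small $\theta>0$, which we use until the end of this step.

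By \eqref{cov} and the monotonicity in $r$, we have $S_1z^{r-\beta}_m>\alpha$ on $\{p\cdot y\leq r\}$ for every $r$. Hence $S_1z_m^{r-\beta}\geq z^r_0$, and therefore
\begin{equation}\label{self}
S_1z^{r-\beta}_m\geq z^r_{m+1}\geq z^r_m .
\end{equation}
Let $e=\max(a,b)$, which is a substate of $k$. By induction on $m$, we have
\[
z^r_m\leq\max(\alpha,\,b,\,S_{m+1}e-\theta),
\]
and, thanks to \eqref{lip} and $\theta>0$, also $z^r_m=b$ wherever $p\cdot y-r$ is large enough.

The solution $v$ in \eqref{speed} satisfies $v\geq b$, and $v(m+1,y)-S_{m+1}e(y)\to0$ as $p\cdot y\to-\infty$. Since $S_{m+1}e>\alpha$, we obtain $v(m+1,\cdot)\geq z^r_m$ for some very negative $r$. By \eqref{self}, $v(m+1+j,\cdot)\geq\alpha$ on $\{p\cdot y\leq r+j\beta\}$ for all integers $j\geq0$. Intermediate times are covered by \eqref{lip} and $S_t\alpha\geq a$. Thus every $\beta'<\beta$ belongs to the set in \eqref{speed}, which contradicts $\beta>C_k(p;a,b)$.

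\smallskip
\textit{Step 3: the barrier.} Let $\xi=p\cdot y-r-\beta t$, and define $z(t,\cdot)=S_{t-j}z^{r+j\beta}$ for $t\in[j,j+1)$ and integers $j\geq0$. This function solves \eqref{frozen} between integer times, and can only jump upwards. By \eqref{ahead} and \eqref{lip}, $z-\pi\to0$ as $\xi\to+\infty$, uniformly in $r$. If $b>0$, then $v_0\leq z(0,\cdot)$ and the proof is complete.

Let $b=0$. If $\xi\leq-|\beta|$ and $t\in[j,j+1)$, then $z(j,\cdot)\geq\alpha$ on a closed half space containing $y$. Hence $z\geq\eta_0$ on $\{\xi\leq-|\beta|\}$ for any $0<\eta_0\leq\frac12e^{-\Lambda}\min\alpha$. Write $g(y,u)=uk(y,u)$, and take $\eta_0$ so small that $\partial_ug(y,u)\leq k(y,0)+\delta$ for $u\leq2\eta_0$. Choose $\kappa\in(0,\eta_0)$ with $2\Lambda\kappa\leq\delta\eta_0$ and $K_k+\kappa\leq M$, and let
\[
E=\kappa\min\big(1,\ e^{-\xi-|\beta|}\phi_p(y)\big).
\]
Where $z<\eta_0$, the minimum is given by its second term, and $\beta>H_k(p)$ yields
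\[
\partial_tE-\Delta E\geq k(y,0)E\geq g(y,z+E)-g(y,z)-\delta E .
\]
Where $z\geq\eta_0$, whichever term gives the minimum,
\[
\partial_tE-\Delta E\geq-\Lambda\kappa\geq g(y,z+E)-g(y,z)-\delta z .
\]
Thus $z+E$ is a generalised supersolution for the rate $k-\delta$. At $t=0$, it is at least $\alpha$ for $\xi\leq0$, and at least a fixed multiple of $e^{-\xi}$ for $\xi>0$. After adding a fixed constant to $r$ in its definition, it therefore lies above $v_0$. Since $E\to0$ as $\xi\to+\infty$, the result follows.
\end{proof}

\section{Large-scale behaviour: upper and lower bounds}\label{sec:bounds}

For $t>0$, let $\uw=\liminf_{\e\to0}w^\e$ and $\ow=\limsup_{\e\to0}w^\e$. By Lemma~\ref{lem:equi}, these functions are finite, nonnegative and continuous, and $\uw-o(1)\leq w^\e\leq\ow+o(1)$ locally uniformly. At $t=0$ we set $\uw=0$ on $\overline G$ and $\uw=+\infty$ elsewhere. In the spirit of \cite{BP}, we also define $\ou(X,y)$ and $\uu(X,y)$ as the upper and lower limits of $u^\e(X')$ as
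\[
\e\to0,\qquad X'\to X,\qquad x'/\e\to y\ \text{ in }\T^N .
\]
They are respectively upper and lower semicontinuous. Clearly $\ou(X)=0$ if $\uw(X)>0$, and $\ow(X)=0$ if $\uu(X)>0$.

If $\psi$ is periodic and lower semicontinuous, and $\ou(X)<\psi$ for all $X$ in a compact set, then $u^\e(X)\leq\psi(x/\e)$ in a neighbourhood of that set for small $\e$. The symmetric statement holds for $\uu$. We shall compare $u^\e$ with frozen solutions in the boxes
\[
Q_\varrho(X_0)=[t_0-\varrho,t_0+\varrho]\times\{|x-x_0|_\infty\leq(2\Lambda+4)\varrho\}.
\]
According to Lemma~\ref{lem:loc}, it is enough to order them on the \emph{bottom} $\{t=t_0-\varrho\}$ of the box.

\begin{Lemma}\label{lem:sub}
$\ou(X)$ is a substate of $\hs(X)$, and $\uu(X)$ is a superstate of $h(X)$. In particular $\uu(X)$ is either zero or positive.
\end{Lemma}

\begin{proof}
Let $\psi>\ou(X)$ be continuous, $k>\hs(X)$ and $s>0$. Near $X$ we have $u^\e\leq\psi(x/\e)$ and $h\leq k$. Applying Lemma~\ref{lem:loc} over time intervals of length $\e s$, we get $\ou(X)\leq S^k_s\min(\psi,M)$. Now let $k$ decrease to $\hs(X)$ and $\psi$ decrease to $\ou(X)$. The proof for $\uu$ is symmetric.
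\end{proof}

We shall also use perturbed test functions, as in \cite{E,MS}. If $\varphi$ is smooth and $\zeta=e^{-\varphi/\e}\phi_p(x/\e)$, where $\phi_p$ is associated with $k$, then on compact sets
\begin{equation}\label{wkb}
\e\partial_t\zeta-\e^2\Delta\zeta=\Big(k(x/\e,0)-q-H_k(p)+O\big(|\partial_t\varphi-q|+|\nabla\varphi-p|\big)+\e\Delta\varphi\Big)\zeta .
\end{equation}

\subsection{The upper limit is admissible}

\begin{Prop}\label{prop:adm}
The pair $(\uw,\ou)$ is admissible.
\end{Prop}

\begin{proof}
Condition \eqref{A0} follows from \eqref{gauss}. Fix $X_0$ with $t_0>0$ and let $a=\ou(X_0)$.

\smallskip
\textit{Step 1: first part of (A1).} Let $(q,p)\in D^-\uw(X_0)$ with $q+H(X_0,p)<0$. Take $k=\hs(X_0)+2\delta$ with $\delta>0$ so small that $q+H_k(p)<0$. Assume that $a\equiv0$. Then, in a neighbourhood of $X_0$ and for small $\e$, the function $u^\e$ is a subsolution of the linear equation
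\begin{equation}\label{lin}
\e\partial_tu-\e^2\Delta u=k(x/\e,0)u .
\end{equation}
In the cylinder $[t_0-\varrho,t_0]\times\{|x-x_0|\leq\varrho\}$, let
\[
\varphi=\uw(X_0)+(q+\eta)(t-t_0)+p\cdot(x-x_0)-\frac\eta\varrho|x-x_0|^2+\frac{\eta\varrho}2 .
\]
Choose $\eta>0$, then $\varrho$, then $\e$ small. By \eqref{wkb}, $\zeta$ is a supersolution of \eqref{lin}. On the parabolic boundary we have $\uw\geq\varphi+\eta\varrho/4$, hence $u^\e\leq\zeta$. By comparison, $\uw(X_0)\geq\varphi(X_0)>\uw(X_0)$, which is absurd. Thus $a\not\equiv0$, and $\uw(X_0)=0$.

\smallskip
\textit{Step 2: second part of (A1).} By monotonicity in $k$, it suffices to consider the rates $k$ of Step~1. Assume that $q+C_k(p;a,0)<0$, and choose
\[
\max\{H_k(p),C_k(p;a,0)\}<\beta<\beta'<-q .
\]
Let $\alpha$ and $\pi$ be given by Proposition~\ref{prop:barrier} with $k_0=\hs(X_0)$ and $b=0$. For small $\varrho$ and then small $\e$, we have $h\leq k-\delta$ and $u^\e\leq\alpha(x/\e)$ in $Q_\varrho(X_0)$. On the bottom, $\uw\geq-q\varrho+p\cdot(x-x_0)-o(\varrho)$. Therefore the restriction of $u^\e$ to the bottom, extended by zero and written in the variable $y=x/\e$, satisfies \eqref{data} with $r=(p\cdot x_0-\beta'\varrho)/\e$. In a fixed neighbourhood of $X_0$,
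\[
p\cdot\frac x\e-r-\beta\,\frac{t-t_0+\varrho}\e\geq\frac{(\beta'-\beta)\varrho}{2\e}\to+\infty .
\]
Lemma~\ref{lem:loc} and Proposition~\ref{prop:barrier} now give $a\leq\pi$, a contradiction.

\smallskip
\textit{Step 3: (A2).} Let $k=\hs(X_0)+2\delta$ with any small $\delta>0$. Let $b$ be a positive state of $k$ with $a\not\leq b$, and let $(q,p)\in D^-\iota_b(X_0)$. Assume that $C_k(p;a,b)<\beta<\beta'<-q$. For small $\varrho$, consider the part of the bottom of $Q_\varrho(X_0)$ where $p\cdot(x-x_0)\geq-\beta'\varrho$. There $\iota_b\geq(-q-\beta')\varrho-o(\varrho)>0$, so $\ou(X)\leq b$. By Lemma~\ref{lem:sub}, we even have $\ou(X)\leq S_1^{\hs(X)}b<b$. Hence $u^\e\leq b(x/\e)$ on this compact set, and \eqref{data} holds with the same $r$ as before. We conclude as in Step~2.
\end{proof}

\subsection{Lower bounds}

The next two lemmas describe how the population reaches a new place: through its exponentially small tail, or through the advance of a front.

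\begin{Lemma}\label{lem:tail}
Let $X'=X+s(1,\nu)$ with $t,s>0$ and $\nu\in\R^N$, and let $k<h$ on the segment $[X,X']$. Then
\[
\ow(X')\leq\max\{\ow(X)+sL_k(\nu),\,0\}.
\]
If $\ow(X)+sL_k(\nu)<0$, then $\uu(X')>0$.
\end{Lemma}

\begin{proof}
Assume that the inequality fails. Then there is an affine function $\ell$ of slope $L_k(\nu)$, positive on $[t,t']$, with $\ell(t)>\ow(X)$ and $\ell(t')<\ow(X')$. In a thin closed tube around the segment, with $t\leq t''\leq t'$, we have $k+\delta<h$ for some $\delta>0$. Let
\[
\varphi(X'')=\ell(t'')+j\,|x''-x-(t''-t)\nu|^2 .
\]
For large $j$, the function $\ow-\varphi$ has a positive maximum in the tube, at a point $X_1$ outside its parabolic boundary. Adding $|X''-X_1|^2$ and a positive constant to $\varphi$, we may assume that $\ow\leq\varphi$, with equality only at $X_1$. The gradient $(q,p)$ of $\varphi$ at $X_1$ satisfies $q+p\cdot\nu=L_k(\nu)$, hence $q+H_k(p)\geq0$.

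By \eqref{wkb}, for small $\eta>0$ and $\e$, the function $e^{-(\varphi-\eta)/\e}\phi_p(x/\e)$ is a subsolution of \eqref{P} in a small backward cylinder at $X_1$; we use here that it tends to zero uniformly. If $\eta$ is small enough, it lies below $u^\e$ on the parabolic boundary. Thus $\ow(X_1)\leq\varphi(X_1)-\eta$, a contradiction.

Assume now that $\ow(X)+sL_k(\nu)<0$. Then $H_k(0)>0$. Applying the first part to nearby parallel segments, we find that $\ow=0$ near $X'$. So $u^\e\geq e^{-o(1)/\e}$ on the bottom of a small box $Q_\varrho(X')$. Lemmas~\ref{lem:states}$(iv)$ and~\ref{lem:loc} give $\uu(X')\geq\kappa\phi_0$.
\end{proof}

\begin{Lemma}\label{lem:front}
Let $X_1=Y+(\tau,p)\neq Y$ have positive time, and let $k<h(X_1)$. Let $a$ be a substate and $b$ a state of $k$, with $a\not\leq b$, and either $b=0$ or $b<\uu(X_1)$. Assume that $\uu(X)>a$ whenever $|X-Y|<|X_1-Y|$. If $\tau+C_k(p;a,b)>0$, then $\uu(X_1)>a$.
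\end{Lemma}

\begin{proof}
Choose $\tau'<\tau$ and $\beta<C_k(p;a,b)$ with $\tau'+\beta>0$. On the bottom of $Q_\varrho(X_1)$,
\[
|X-Y|^2-|X_1-Y|^2=2\big(p\cdot(x-x_1)-\tau\varrho\big)+O(\varrho^2).
\]
So, for small $\varrho$ and then small $\e$, we have $u^\e\geq\max(a\one_{\{p\cdot y\leq r\}},b)$ on the bottom, where $y=x/\e$ and $r=(p\cdot x_1+\tau'\varrho)/\e$.

If $p\neq0$, choose $l\in\Z^N$ with $r-|p|\leq p\cdot l\leq r$, and use Lemma~\ref{lem:loc} to compare $u^\e$ with the translate by $l$ of the solution in \eqref{speed}. Since $\tau'+\beta>0$, the set
\[
\{p\cdot(x-x_1)\leq\tau'\varrho-\e|p|+\beta(t-t_1+\varrho)\}
\]
contains a fixed neighbourhood of $X_1$. Hence $\uu(X_1)\geq a$. If $p=0$, then $r>0$, and the same conclusion follows from $S^k_ta\geq a$. Finally, $\uu(X_1)\geq S_1^{h(X_1)}a>a$ by Lemmas~\ref{lem:sub} and~\ref{lem:states}.
\end{proof}

\section{Comparison with admissible pairs}\label{sec:comp}

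\begin{Prop}\label{prop:comp}
Let $(\hat h,\hat G)\prec(h,G)$. Let $(w,U)$ be admissible for $(\hat h,\hat G)$, and let $\ow$ and $\uu$ be associated with $(h,G)$. Then for $t>0$,
\[
\ow(X)\leq w(X),\qquad\text{and}\qquad U(X)<\uu(X)\ \text{ if }w(X)=0 .
\]
\end{Prop}

We argue at a first contact point. As in the comparison proofs for free boundary problems of \cite{CV,K}, we keep the two objects apart by space-time balls with decreasing radius. The specific difficulty here is that (A1) bounds the speed of the front only if the tail ahead of it is steep enough. We shall see that the tail must be steep at the contact point, since otherwise the better scenario would already have a colony further ahead.

Throughout this section $\hat H(X,p)=H_{\hat h^\sharp(X)}(p)$, and $t_Y$ is the time coordinate of $Y$. We prove the proposition at a point $X_*=(T,x_*)$ such that $T>0$ and $w(X_*)<+\infty$.

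\subsection{Truncation and initial ordering}

We first reduce to the case where the closure $D$ of $\{w<+\infty\}$ is a compact subset of $\{t\leq T\}$, whose section at $t=0$ lies in the closure of $\hat G$. Take $m>w(X_*)+\Lambda T$. Let $\Theta$ be smooth and convex on $[0,m+1)$, equal to the identity on $[0,m]$, and tending to $+\infty$ at $m+1$. Set
\[
\tilde w=\Theta(w+\Lambda t)-\Lambda t\ \text{ if }w+\Lambda t<m+1\text{ and }t\leq T,\qquad\tilde w=+\infty\ \text{ otherwise.}
\]
This changes neither $w(X_*)$ nor the zeros of $w$ in $\{t\leq T\}$. Let $(q,p)\in D^-\tilde w(X)$ and $\vartheta=\Theta'(w(X)+\Lambda t)\geq1$. Then $(q',p')=((q+\Lambda)/\vartheta-\Lambda,\,p/\vartheta)$ belongs to $D^-w(X)$. Since $\hat H$ is convex in $p$ and $\hat H(X,0)\leq\Lambda$,
\[
\vartheta\big(q'+\hat H(X,p')\big)\leq q+\hat H(X,p).
\]
If the right-hand side is negative, then (A1) gives $w(X)=0$, so that $\vartheta=1$ and $(q',p')=(q,p)$. Thus $(\tilde w,U\one_{\{t\leq T\}})$ is admissible and has the required properties. We rename it $(w,U)$.

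Let us call a couple $(Y,X)$ \emph{ordered} if $U(Y)<\uu(X)$. By semicontinuity, this is an open condition. It implies that $\ow(X)=0$.

Let $x_0$ be in the closure of $\hat G$, and choose rates with $\hat h^\sharp(0,x_0)<k_1<k_2<h(0,x_0)$. Then $0<K_{k_1}<K_{k_2}$. Near $(0,x_0)$ we have $U\leq K_{k_1}$ by Lemma~\ref{lem:states}, and $\uu\geq K_{k_2}$ by \eqref{init} and Lemma~\ref{lem:loc}. By compactness, there exist $t_*\in(0,T)$ and $\rho_0\in(0,t_*/3)$ such that:
\begin{itemize}
\item $(Y,X)$ is ordered whenever $Y\in D$, $t_Y=t_*$ and $|X-Y|\leq\rho_0$;
\item for each $Y\in D$ with $t_Y\geq t_*$, and all small enough $\delta>0$,
\begin{equation}\label{gap}
\hat h^\sharp(Y)+\delta<h(X)\quad\text{ for }|X-Y|\leq2\rho_0 .
\end{equation}
\end{itemize}
Let $\mu=\rho_0^2/(4T)$ and $\rho(t)^2=\rho_0^2-2\mu t$. We say that $Y$ is a \emph{contact point} if $t_Y\geq t_*$, $w(Y)=0$, and $(Y,X)$ is not ordered for some $X$ with $|X-Y|\leq\rho(t_Y)$. Contact points form a compact subset of $\{t_*<t\leq T\}$. Proposition~\ref{prop:comp} follows from the next two lemmas.

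\subsection{Comparison of the tails}

\begin{Lemma}\label{lem:comp1}
Let $t\in[t_*,T]$, and assume that there is no contact point with $t_Y\leq t$. Then $\ow(X+\xi)\leq w(X)$ for all $X=(t,x)$ and all $\xi\in\R^{1+N}$ with $|\xi|\leq\rho(t)$.
\end{Lemma}

\begin{proof}
Assume that this fails for some $\xi$. Let $(X_j,Y_j)$ maximise
\[
\ow(X+\xi)-w(Y)-j|X-Y|^2\quad\text{ over }Y\in D,\ \ t_*\leq t_Y\leq t,\ \ |X-Y|\leq\rho_0 .
\]
Along a subsequence, $X_j$ and $Y_j$ converge to a point $\bar Y$ with $\ow(\bar Y+\xi)>w(\bar Y)$. The couple $(\bar Y,\bar Y+\xi)$ is not ordered, so $t_{\bar Y}>t_*$ and $w(\bar Y)>0$. Fix $j$ so large that $t_{Y_j}>t_*$, $w(Y_j)>0$, $\ow(X_j+\xi)>0$ and $|X_j-Y_j|<\rho_0$. Let $(q,p)=2j(X_j-Y_j)$.

On the one hand, $(q,p)\in D^-w(Y_j)$ and $U(Y_j)=0$. So $q+\hat H(Y_j,p)\geq0$ by (A1). On the other hand, for any $\nu\in\R^N$ and as $s\downarrow0$,
\[
\ow\big(X_j+\xi-s(1,\nu)\big)\leq\ow(X_j+\xi)-s(q+p\cdot\nu)+o(s).
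\]
Lemma~\ref{lem:tail}, with $k=\hat h^\sharp(Y_j)+\delta$ as in \eqref{gap}, then gives $q+p\cdot\nu\leq L_k(\nu)$. Since $\nu$ is arbitrary, $q+\hat H(Y_j,p)+\delta\leq0$, a contradiction.
\end{proof}

\subsection{Absence of contact points}

\begin{Lemma}\label{lem:comp2}
There is no contact point.
\end{Lemma}

\begin{proof}
Otherwise, let $Y$ be a contact point with minimal time, and $a=U(Y)$. Among the points $X$ such that $(Y,X)$ is not ordered, let $X_1=Y+(\tau,p)$ be nearest to $Y$. Define
\[
d(X)=\tfrac12\big(\rho(t)^2-|X-X_1|^2\big).
\]
Then $d(Y)\geq0$, and the gradient of $d$ at $Y$ is $(q,p)$ with $q=\tau-\mu$. Choose $k=\hat h^\sharp(Y)+\delta$ such that \eqref{gap} and (A2) hold at $Y$, and $H_k(0)\neq0$. Let
\[
b=\lim_{s\to+\infty}S^k_s\,\uu(X_1).
\]
By Lemmas~\ref{lem:states} and~\ref{lem:sub}, either $b=0$, or $b$ is a positive stable state with $b<\uu(X_1)$.

Let $V$ be the intersection of $\{t<t_Y\}$ with a small ball around $Y$, in which $t>t_*$ and $\hat h^\sharp<k$. If $X\in V$ and $d(X)\geq0$, then $U(X)\leq\uu(X_1)$, because $X$ is not a contact point. As $U(X)$ is a substate of $k$, we infer that
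\begin{equation}\label{ceil}
U(X)\leq b\quad\text{ for }X\in V\text{ with }d(X)\geq0 .
\end{equation}
We shall prove that
\begin{equation}\label{goal}
d(Y)=0,\qquad a\not\leq b,\qquad q+C_k(p;a,b)\geq0 .
\end{equation}
Then $X_1\neq Y$ and $\tau+C_k(p;a,b)\geq\mu>0$. So Lemma~\ref{lem:front} gives $\uu(X_1)>a$, which contradicts the choice of $X_1$.

\smallskip
\textit{Case 1: $b>0$.} We have $a\not\leq b$, since $(Y,X_1)$ is not ordered. By \eqref{ceil}, $\iota_b\geq d$ in $V$. If $d(Y)>0$, then $(-1,0)\in D^-\iota_b(Y)$, which is excluded by (A2). Hence $d(Y)=0$ and $(q,p)\in D^-\iota_b(Y)$, and (A2) gives \eqref{goal}.

\smallskip
In the two remaining cases $b=0$. We shall first show that, for some $\theta>0$,
\begin{equation}\label{slope}
w(X)\geq\theta\,d(X)\quad\text{ for }X\in V\text{ close to }Y .
\end{equation}
This forces $d(Y)=0$. Indeed, otherwise $D^-w(Y)$ would contain $(q',0)$ for every $q'$, which is excluded by (A1). It follows that $\theta(q,p)\in D^-w(Y)$. By (A1) and homogeneity, \eqref{goal} then holds as soon as $\theta$ can be chosen with
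\begin{equation}\label{steep}
\theta q+\hat H(Y,\theta p)<0 .
\end{equation}

\smallskip
\textit{Case 2: $b=0$ and $H_k(0)<0$.} Choose $\lambda>0$ such that $q'+H_k(p')<0$ for $|(q',p')|\leq2\lambda$. Let $X\in V$ be close to $Y$ with $d(X)>0$, and let $\varrho=\theta_1d(X)$. If the constant $\theta_1>0$ is small enough, the half ball $\{|X'-X|\leq\varrho,\ t'\leq t\}$ lies in $V\cap\{d\geq0\}$, where $U=0$ by \eqref{ceil}.

Suppose that $w(X)<\lambda\varrho$. Then $w(X')+\lambda|X'-X|^2/\varrho$ reaches its minimum over the half ball at a point with $|X'-X|<\varrho$. At that point, $D^-w$ contains a vector of norm at most $2\lambda$, which contradicts (A1). So \eqref{slope} holds for all $\theta\leq\lambda\theta_1$. Moreover \eqref{steep} holds for small $\theta$, because $\hat H(Y,0)<0$.

\smallskip
\textit{Case 3: $b=0$ and $H_k(0)>0$.} By Lemma~\ref{lem:states}$(iv)$, we must have $\uu(X_1)=0$. We claim that, for $X\in V$, $\nu\in\R^N$ and $s>0$ with $s|(1,\nu)|\leq\rho_0$,
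\begin{equation}\label{ray}
d\big(X+s(1,\nu)\big)\geq0\quad\Longrightarrow\quad w(X)\geq-sL_k(\nu).
\end{equation}
Indeed, $\xi=X_1-s(1,\nu)-X$ satisfies $|\xi|\leq\rho(t+s)\leq\rho(t)$. So $w(X)\geq\ow(X_1-s(1,\nu))$ by Lemma~\ref{lem:comp1}. Since $\uu(X_1)=0$, Lemma~\ref{lem:tail} shows that this is at least $-sL_k(\nu)$.

Taking $\nu=0$ and $s=\theta_1d(X)$ in \eqref{ray}, with $\theta_1$ small, we obtain \eqref{slope} for some $\theta>0$. Hence $d(Y)=0$. It remains to improve the value of $\theta$.

By the choice of $X_1$, we have $\ow=0$ in the open ball centred at $Y$ whose boundary passes through $X_1$. If $\tau+p\cdot\nu>0$, this ball contains $X_1-s(1,\nu)$ for small $s>0$, and Lemma~\ref{lem:tail} gives $L_k(\nu)\geq0$. As $L_k(0)<0$, convex duality yields
\[
\inf_{\theta>0}\frac{H_k(\theta p)}\theta=\sup\{p\cdot\nu\ |\ L_k(\nu)<0\}\leq-\tau<-q .
\]
Thus the convex function $\chi(\theta)=\theta q+H_k(\theta p)$, which is positive at $0$, takes negative values on $(0,+\infty)$. Let $\theta_0$ be its first positive zero, and let $\nu$ be a subgradient of $H_k$ at $\theta_0p$. Then
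\[
\gamma:=-(q+p\cdot\nu)>0,\qquad L_k(\nu)=\theta_0\,p\cdot\nu-H_k(\theta_0p)=-\theta_0\gamma .
\]
Fix $\theta\in(0,\theta_0)$. For $X\in V$ with $d(X)>0$, let $s=\theta d(X)/(\theta_0\gamma)$. As $X\to Y$,
\[
d\big(X+s(1,\nu)\big)=d(X)-s\big(\gamma+o(1)\big)\geq0 .
\]
So \eqref{ray} gives \eqref{slope} for every $\theta<\theta_0$. Finally, $\theta q+\hat H(Y,\theta p)=\chi(\theta)-\delta$ is negative when $\theta$ is close to $\theta_0$. This is \eqref{steep}, and the proof is complete.
\end{proof}

\section{Sharp transitions and convergence}\label{sec:sharp}

Propositions~\ref{prop:adm} and~\ref{prop:comp} immediately give Theorem~\ref{th:limit}$(i)$. In a strictly ordered family, they show that for $\sigma<\sigma'$ and $t>0$,
\begin{equation}\label{chain}
\ow_{\sigma'}\leq W_\sigma\leq\uw_\sigma,\qquad\ou_\sigma\leq\mathcal U_\sigma\leq\uu_{\sigma'},\qquad\{\uw_\sigma=0\}\subset\{\uu_{\sigma'}>0\}.
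\end{equation}

\subsection{Sharp thresholds}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Assume that extinction does not occur on $F$ for some $\sigma$. Then $w^{\e_j}_\sigma(X_j)\to0$ for some $\e_j\to0$ and $X_j\in F$. The sequence $(X_j)$ is bounded by \eqref{gauss}, so $\uw_\sigma$ vanishes at a point of $F$. By \eqref{chain}, persistence occurs on $F$ for every $\sigma'>\sigma$. This proves $(i)$, where $\sigma^*$ is the infimum of the parameters for which extinction does not occur.

For $(ii)$, note that $u^\e$ is nonincreasing in $c$. Let $\underline c(\sigma)$ be the supremum of the speeds for which persistence occurs, or $0$ if there is none. Let $\overline c(\sigma)$ be the infimum of those for which extinction occurs. The previous paragraph gives
\[
\underline c(\sigma)\leq\overline c(\sigma)\leq\underline c(\sigma')\quad\text{ for }\sigma<\sigma'.
\]
The open intervals $(\underline c(\sigma),\overline c(\sigma))$ are therefore disjoint, and all but countably many of them are empty.
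\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{th:limit}$(ii)$]
The functions $\uw_\sigma$ are nonincreasing in $\sigma$. By Lemma~\ref{lem:equi}, their one-sided limits $\uw_{\sigma\pm}$ with respect to $\sigma$ are continuous in $\{t>0\}$. By \eqref{chain},
\[
\uw_{\sigma+}\leq W_\sigma\leq\uw_\sigma\leq\ow_\sigma\leq\uw_{\sigma-}.
\]
A monotone function has countably many jumps. Hence, outside a countable set of parameters, $\uw_{\sigma+}=\uw_{\sigma-}$ on a countable dense set of points, and then everywhere. This proves that $w^\e_\sigma\to W_\sigma$ locally uniformly.

Let us also remove the jumps of the two bounded monotone functions
\[
\sigma\mapsto\iint\ou_\sigma(X,y)\,e^{-|X|}\,dy\,dX,\qquad\sigma\mapsto\int_{\{\uw_\sigma=0\}}e^{-|X|}\,dX .
\]
For any remaining $\sigma$, \eqref{chain} shows that the sets $\{\uu_\sigma>0\}$ and $\{W_\sigma=0\}$ agree up to a null set. It also shows that, for almost every $X$, we have $\mathcal U_\sigma(X)=\uu_\sigma(X)$ almost everywhere on $\T^N$. Take such a point $X$ outside $\partial\mathcal O$, and let $k=h_\sigma(X)=\hs_\sigma(X)$. For every admissible pair and every $s>0$,
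\[
U(X)\leq S^k_sU(X)\leq S^k_s\,\uu_\sigma(X)\leq\uu_\sigma(X)\quad\text{ everywhere on }\T^N .
\]
Therefore $\mathcal U_\sigma(X)=\ou_\sigma(X)=\uu_\sigma(X)$. This function is both a substate and a superstate, so it is a state. The equality of $\ou_\sigma(X)$ and $\uu_\sigma(X)$ gives the convergence of the density.
\end{proof}

\subsection{The case of a single positive stable state}

\begin{proof}[Proof of Theorem~\ref{th:HJ}]
Below, $k=\hs(X)+\delta$ with $\delta$ as in the assumption. By Lemma~\ref{lem:states}$(iii)$, the only possible positive stable state of $k$ is $K_k$.

Let $w\geq0$ satisfy \eqref{A0} and \eqref{HJ}, and set $U=K_{\hs}\one_{\{w=0\}}$. This function is upper semicontinuous, because $K_{\hs(X')}\leq S_s^{\hs(X)+\delta}M$ for $X'$ near $X$, and the right-hand side decreases to $K_{\hs(X)}$ as $\delta\to0$ and $s\to+\infty$. Condition (A1) follows from \eqref{HJ}. Condition (A2) is void, since $U(X)\leq K_k$. So $(w,U)$ is admissible.

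Conversely, let $(w,U)$ be admissible, and let $(q,p)\in D^-w(X)$ with $q+H(X,p)<0$. Then $a=U(X)\not\equiv0$, so $w(X)=0$ and $K:=K_{\hs(X)}\geq a$ is positive. By Lemma~\ref{lem:states}, $S^k_sa\to K_k>K$, hence $S^k_sa>K$ for some $s$. Together with \eqref{lip}, this shows that the solution defining $C_k(p;a,0)$ eventually exceeds $K$ on $\{p\cdot y\leq\beta t\}$, for every $\beta<C_k(p;a,0)$. The solution defining $C_k(p;K,0)$ is larger. Thus
\[
q+C_k(p;K,0)\geq q+C_k(p;a,0)\geq0,
\]
and \eqref{HJ} follows by letting $\delta\to0$. This proves the formula for $W$.

Finally, if $w^\e\to W$, then $\uw=W$ for $t>0$, and the above shows that $(\uw,K_{\hs}\one_{\{\uw=0\}})$ is admissible. Every admissible $U$ lies below $K_{\hs}\one_{\{W=0\}}$, which gives the formula for $\mathcal U$.
\end{proof}

\begin{Rk}\label{rk:ex}
Let us check that exceptional parameters do occur. Take $M=4$, $|\sigma|<1$ and
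\[
h_\sigma=\sigma+(1-t)_+-\big(u-\min(t,2)\big)^2,\qquad G_\sigma=\{|x|<R+\sigma\},
\]
with $R$ large. For $\sigma=0$, the carrying capacity is positive at all times, and \eqref{lip} gives $C(X,p)\geq-2\sqrt\Lambda\,|p|$. The function equal to $0$ on $\{|x|\leq R-2\sqrt\Lambda\,t\}$ and to $+\infty$ elsewhere therefore satisfies \eqref{HJ}. So $W_0(2,0)=0$. However, comparison with the ordinary differential equation shows that $\sup_xu^\e(1,x)\leq1+o(1)$. This bound persists for $t\geq1$, because then $h_0\leq0$. The growth rate is thus at most $-1/4+o(1)$ for $t\in[3/2,2]$, and extinction occurs on $\{t=2\}$.
\end{Rk}

\appendix
\section{Appendix}\label{app}

We gather here the two linear estimates used above.

\begin{Lemma}\label{lem:loc}
Let $0<\varrho\leq t_0$. Assume that $h\leq k$ in $Q_\varrho(X_0)$, and that $u^\e\leq v_0(x/\e)$ on its bottom, where $0\leq v_0\leq M$. Then, for $|t-t_0|\leq\varrho$ and $|x-x_0|\leq\varrho$,
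\[
u^\e(t,x)\leq\big(S^k_{(t-t_0+\varrho)/\e}v_0\big)(x/\e)+2NMe^{-\varrho/\e}.
\]
The same holds with the three inequalities involving $h$ and $u^\e$ reversed, and the error term subtracted.
\end{Lemma}

\begin{proof}
The positive part of the difference of the two solutions is a subsolution of $\partial_tz-\e\Delta z=\Lambda z/\e$ in the box. It vanishes on the bottom and is at most $M$. It therefore lies below the solution
\[
M\sum_{i=1}^N\sum_\pm\exp\Big(\frac{\pm(x-x_0)_i-(2\Lambda+4)\varrho+(1+\Lambda)(t-t_0+\varrho)}\e\Big).\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:equi}
For $t>0$ we have
\begin{equation}\label{gauss}
u^\e(t,x)\leq2^{N/2}M\exp\Big(\frac1\e\Big(\Lambda t-\frac{\operatorname{dist}(x,G)^2}{8t}\Big)\Big).
\end{equation}
The functions $w^\e$ are locally bounded in $\{t>0\}$, uniformly for small $\e$. Moreover, if $t_0>0$, then $w^\e(X)-w^\e(X')\to0$ as $\e\to0$ and $X,X'\to X_0$. The resulting modulus of continuity of $\uw$ and $\ow$ at $X_0$ depends only on $N$, $M$, $\Lambda$, $t_0$ and a local bound for $\ow$.
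\end{Lemma}

\begin{proof}
Since $|h|\leq\Lambda$,
\[
e^{-\Lambda s/\e}e^{\e s\Delta}u^\e(t,\cdot)\leq u^\e(t+s,\cdot)\leq e^{\Lambda s/\e}e^{\e s\Delta}u^\e(t,\cdot).
\]
Starting from time $0$, this gives \eqref{gauss}. It also gives the local bound, because $u_0^\e$ lies above the fixed nonzero function $\one_G(x)\min_yK_{h(0,x)}(y)$.

For the continuity we use H\"older's inequality on heat kernels, an idea taken from \cite{BHR}. Fix $s\in(0,t_0)$ and $\theta\in(0,1)$. Let $v=u^\e(t_0-s,\cdot)$, and let $\Gamma$, $\Gamma'$ be the kernels of $\partial_t-\e\Delta$ from time $t_0-s$ to $X$ and to $X'$. Then
\[
\int\Gamma v\leq M^{1-\theta}\Big(\int\Gamma'v\Big)^\theta\,\big\|\Gamma\,(\Gamma')^{-\theta}\big\|_{L^{1/(1-\theta)}} .
\]
If $X$ and $X'$ are close enough to $X_0$, the last factor is given by a convergent Gaussian integral. It is at most $B\exp(B|x-x'|^2/\e)$, where $B$ depends only on $N$, $s$ and $\theta$. Hence
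\[
w^\e(X)\geq\theta\,w^\e(X')-4\Lambda s-B|x-x'|^2-O(\e).
\]
We conclude by taking $s$ small and $\theta$ close to $1$, and by exchanging $X$ and $X'$.
\end{proof}

\end{document}
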